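\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,times,a4wide}
\theoremstyle{plain}
\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}

\title{Circle means and weighted $\dbar$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ortega-Cerd\`a's weighted $L^p$ estimates,
$1\le p\le\infty$, for the equation $\dbar u=f$ in the disk. No global
holomorphic function is constructed and no $L^2$ theory is used. The
Cauchy--Pompeiu formula, on a disk of suitable radius, gives a mean value
inequality with constant less than one, and a geometric series does the rest.
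\end{abstract}

\maketitle

\section{Introduction}
This note is about the size of the solutions of $\dbar u=f$ in one variable,
measured with a subharmonic weight $\phi$. By H\"ormander's theorem
\cite{Hormander}, if $\Delta\phi$ is bounded below by a positive constant, then
some solution satisfies $\|ue^{-\phi}\|_2\lesssim\|fe^{-\phi}\|_2$. For $p>2$
the corresponding $L^p$ estimate needs some regularity of the weight;
counterexamples of Berndtsson and of Forn{\ae}ss and Sibony are discussed in the
introduction of \cite{OC}.

\begin{remark}
The notation $a\lesssim b$ means that $a/b$ is bounded by a constant. We write
$m$ for Lebesgue measure and take $\Delta=4\partial\dbar$. The equation
$\dbar u=f$ is understood in the sense of distributions. The disk of center $z$
and radius $r$ is denoted by $D(z,r)$; it is Euclidean in $\C$ and hyperbolic in
the unit disk $\D$.
\end{remark}

A convenient form of regularity is a doubling condition on the measure
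$\Delta\phi$. The following result in the plane was proved by Christ
\cite{Christ} for doubling measures. Ortega-Cerd\`a \cite{OC} extended it to
locally doubling ones, whose definition is recalled in section~\ref{doubling}.

\begin{teor}[Christ, Ortega-Cerd\`a]\label{plane}
Suppose that $\phi$ is subharmonic in $\C$, that $\Delta\phi$ is locally
doubling, and that $\Delta\phi(D(z,r))\ge1$ for some $r>0$ and all $z\in\C$. If
$fe^{-\phi}\in L^p(\C)$ for some $p\in[1,\infty]$, then $\dbar u=f$ has a
solution such that $\|ue^{-\phi}\|_p\lesssim\|fe^{-\phi}\|_p$ for every
$p\in[1,\infty]$.
\end{teor}

Our subject is the main theorem of \cite{OC}, which is the counterpart in the
disk.

\begin{teor}[Ortega-Cerd\`a]\label{main}
Suppose that $\phi$ is subharmonic in $\D$, that $\Delta\phi$ is locally
doubling for the hyperbolic distance, and that $\Delta\phi(D(z,r))\ge1$ for some
$r>0$ and all $z\in\D$. Let $f$ be a measurable function for which at least one
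of the right-hand sides below is finite. Then $\dbar u=f$ has a solution $u$
such that
\[
\int_\D\frac{|u(z)|^p}{1-|z|^2}\,e^{-p\phi}\,dm(z)\le
C^p\int_\D\frac{|f(z)(1-|z|^2)|^p}{1-|z|^2}\,e^{-p\phi}\,dm(z)
\]
for every $p\in[1,\infty)$, and
\[
\sup_\D|u|e^{-\phi}\le C\sup_{z\in\D}|f(z)|(1-|z|^2)e^{-\phi(z)}.
\]
The same $u$ serves for all the exponents, and $C$ depends only on $r$ and on
the doubling constant.
\end{teor}

The proof in \cite{OC} is based on multipliers, that is, holomorphic functions
whose modulus is comparable to the exponential of a given subharmonic function
away from their zeros. One regularizes the weight, cuts the domain into
rectangles of equal mass, places the zeros by matching moments, and combines
several multipliers with an explicit kernel for a radial weight. Related
estimates also rely on global holomorphic functions of controlled size: peak
functions in \cite{MMO}, Bergman kernels estimated by $L^2$ methods in
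\cite{MO}, and functions obtained from extremal problems in \cite{Luecking}.

The argument given here needs none of these objects. On a disk centered at
$\zeta$ let $h$ be holomorphic, with $\Re h=\phi$ on the boundary. If $g$ is a
test function, the Cauchy--Pompeiu formula for $ge^h$ bounds $|g|e^\phi$ at
$\zeta$ by $e^{-\gamma}$ times its mean on the boundary circle, plus a term
containing $\dbar g$. Here $\gamma=\Re h(\zeta)-\phi(\zeta)$ is positive. A large
radius makes the first term small, and a small radius keeps the second under
control. We choose among the dyadic radii by a stopping rule, in such a way that
the factors $e^{-\gamma}$ allowed at the different scales add up to less than
one. Since circle means are contractions, the first term can then be absorbed,
and the theorem follows by duality.

Several ingredients are borrowed. Solving $\dbar$ through an a priori inequality
and the Hahn--Banach theorem is H\"ormander's scheme. The facts on doubling
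measures in section~\ref{doubling}, which we prove again, are versions of
Lemmas~2.1 and~2.3 of \cite{Christ}, where the radius is also adapted to
$\Delta\phi$. Replacing $\phi$ locally by a harmonic function is the usual way to
get weighted sub-mean value inequalities for holomorphic functions; see
\cite{BO} and \cite[Lemma~19]{MMO}. Berndtsson \cite{Berndtsson} obtained
estimates outside $L^2$ from pointwise differential inequalities, and
Proposition~\ref{key} below is similar in spirit. What we have not found
elsewhere is the use of the gain $e^{-\gamma}$, together with the stopping rule,
to pass from the local formula to a global solution.

Section~\ref{doubling} extracts from the hypotheses the two properties of $\phi$
that we use. Section~\ref{mean} contains the mean value inequality. In
section~\ref{estimates} we deduce Theorem~\ref{main}, and then list the changes
of notation that give Theorem~\ref{plane}.

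\section{Locally doubling measures}\label{doubling}
Until section~\ref{secplane} we work in $\D$. Put $\omega(z)=1-|z|^2$, and let
$d$ be the distance of the metric $2|dz|/\omega$, so that
$D(0,t)=\{|z|<\tanh(t/2)\}$. The function $\phi$ is as in Theorem~\ref{main}, and
we set
\[
\mu=\Delta\phi,\qquad R=2r.
\]

\begin{defi}
The measure $\mu$ is \emph{locally doubling} if there is a constant $C_0$ such
that $\mu(D(z,2s))\le C_0\,\mu(D(z,s))$ for all $z$ and all $s<1/2$.
\end{defi}

The proof of the next lemma also shows that neither the threshold $1/2$ nor the
normalization of $d$ matters.

\begin{lema}\label{triple}
There is $C_1=C_1(C_0,R)$ such that, for $z\in\D$ and $0<s\le R$,
\[
(1+1/C_1)\,\mu(D(z,s))\le\mu(D(z,3s))\le C_1\,\mu(D(z,s)).
\]
\end{lema}

\begin{proof}
For $s\le1/8$ the second inequality follows by doubling twice. Moving the center
of a disk of radius $1/8$ a distance at most $1/8$ multiplies its mass by at most
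$C_0$. Now $D(z,3R)$ is covered by a bounded number of such disks, each reached
from $D(z,1/8)$ in a bounded number of moves. Hence
$\mu(D(z,3R))\lesssim\mu(D(z,1/8))$, which settles the case $s>1/8$.

For the first inequality take $z'$ with $d(z,z')=2s$. The disks $D(z,s)$ and
$D(z',s)$ are disjoint and lie in $D(z,3s)$, and
$\mu(D(z,s))\le\mu(D(z',3s))\le C_1\mu(D(z',s))$.
\end{proof}

Let $\tau_\zeta(z)=(\zeta-z)/(1-\bar\zeta z)$. The mean of a function $w$ on the
circle $\partial D(\zeta,t)$ is
\[
M_tw(\zeta)=\frac1{2\pi}\int_0^{2\pi}
w\bigl(\tau_\zeta(e^{i\theta}\tanh\tfrac t2)\bigr)\,d\theta .
\]
The operator $M_t$ commutes with the automorphisms of $\D$. Denote by
$H_{\zeta,t}$ the Poisson integral in $D(\zeta,t)$ of the boundary values of
$\phi$. Since $\phi$ is subharmonic, $H_{\zeta,t}\ge\phi$. Jensen's formula for
$\phi\circ\tau_\zeta$, written in the variable $s$ with $|z|=\tanh(s/2)$, reads
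\begin{equation}\label{jensen}
\gamma(\zeta,t):=H_{\zeta,t}(\zeta)-\phi(\zeta)=
\frac1{2\pi}\int_0^t\mu(D(\zeta,s))\,\frac{ds}{\sinh s}.
\end{equation}
In particular $\gamma(\zeta,t)$ is nonnegative and increases with $t$. The
hypotheses on $\mu$ enter the rest of the proof only through the following lemma.

\begin{lema}\label{green}
There are constants $c,A>0$, depending only on $C_0$ and $R$, such that for every
$\zeta\in\D$:
\begin{itemize}
\item[(a)] $c\le\gamma(\zeta,R)<\infty$; in particular $\phi(\zeta)$ is finite.
\item[(b)] If $0<t\le R$, then $H_{\zeta,t}-\phi\le A\,\gamma(\zeta,t/2)$ in
$D(\zeta,t)$.
\end{itemize}
\end{lema}

\begin{proof}
Keeping only the range $t/2<s<t$ in \eqref{jensen}, we get
\[
\gamma(\zeta,t)\ge c\,\mu(D(\zeta,t/2))\quad\text{for }t\le R,
\qquad c=\frac R{4\pi\sinh R}.
\]
On the other hand, $\sinh s\ge s$ and the first inequality of Lemma~\ref{triple}
give
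\[
\gamma(\zeta,t)\le\frac{\log3}{2\pi}\sum_{j\ge0}\mu(D(\zeta,3^{-j}t))
\le(1+C_1)\,\mu(D(\zeta,t))\quad\text{for }t\le2R.
\]
The case $t=R$ of these two bounds is (a).

Let $z\in D(\zeta,t)$. The closure of $D(\zeta,t)$ lies in $D(z,2t)$, where
$H_{z,2t}$ is harmonic and at least $\phi$. Therefore $H_{\zeta,t}\le H_{z,2t}$
in $D(\zeta,t)$. As $D(z,2t)\subset D(\zeta,3t)$, the two bounds and
Lemma~\ref{triple} yield
\[
H_{\zeta,t}(z)-\phi(z)\le\gamma(z,2t)\lesssim\mu(D(\zeta,3t))
\lesssim\mu(D(\zeta,t/4))\lesssim\gamma(\zeta,t/2).\qedhere
\]
\end{proof}

\section{The mean value inequality}\label{mean}
To a test function $g\in C_c^\infty(\D)$ we associate the functions
\[
w=|g|\,e^{\phi},\qquad v=\omega\,|\dbar g|\,e^{\phi}.
\]
Both are bounded and have compact support. We first compare them on a single
disk.

\begin{lema}\label{local}
If $H_{\zeta,t}-\phi\le B$ in $D(\zeta,t)$, then
\[
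e^{\gamma(\zeta,t)}\,w(\zeta)\le M_tw(\zeta)+e^{B}\int_0^tM_sv(\zeta)\,ds.
\]
\end{lema}

\begin{proof}
Since $\omega|\tau_\zeta'|=\omega\circ\tau_\zeta$, composing $g$ and $\phi$ with
$\tau_\zeta$ replaces $w$ and $v$ by $w\circ\tau_\zeta$ and $v\circ\tau_\zeta$.
So we may assume that $\zeta=0$. Let $h$ be holomorphic in $D(0,t)$ with
$\Re h=H_{0,t}$. For $\rho<\tanh(t/2)$, the Cauchy--Pompeiu formula gives
\begin{equation}\label{pompeiu}
g(0)e^{h(0)}=\frac1{2\pi}\int_0^{2\pi}(ge^h)(\rho e^{i\theta})\,d\theta
-\frac1\pi\int_{|z|<\rho}\frac{e^{h(z)}\,\dbar g(z)}{z}\,dm(z).
\end{equation}
The left-hand side has modulus $e^{\gamma(0,t)}w(0)$. Because $\phi$ is upper
semicontinuous, its Poisson integral $H_{0,t}$ is bounded above, and
$\limsup_{z\to\xi}H_{0,t}(z)\le\phi(\xi)$ at every $\xi\in\partial D(0,t)$. By
Fatou's lemma, the modulus of the first integral term has upper limit at most
$M_tw(0)$ as $\rho\to\tanh(t/2)$.

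In the second term $|e^h\dbar g|\le e^Bv/\omega$. If
$z=e^{i\theta}\tanh(s/2)$, then $dm/(|z|\omega)=\frac12\,ds\,d\theta$. Hence
the modulus of this term is at most $e^B\int_0^tM_sv(0)\,ds$.
\end{proof}

Next we choose the radius. With $c$ and $A$ as in Lemma~\ref{green}, put
\[
t_k=2^{-k}R\quad(k\ge0),\qquad \delta_0=e^{-c},\qquad
\delta_k=\frac{1-\delta_0}{2k^2}\quad(k\ge1).
\]
The $\delta_k$ decay only polynomially, while the $t_k$ decay geometrically. Thus
\begin{equation}\label{sums}
\sigma:=\sum_{k\ge0}\delta_k=\delta_0+\frac{\pi^2}{12}(1-\delta_0)<1,\qquad
\kappa:=\sum_{k\ge0}\delta_{k+1}^{-A}\,t_k<\infty.
\end{equation}
On nonnegative Borel functions we define the operators
\[
S=\sum_{k\ge0}\delta_k\,M_{t_k},\qquad
K=\sum_{k\ge0}\delta_{k+1}^{-A}\int_0^{t_k}M_s\,ds.
\]

\begin{prop}\label{key}
For every $g\in C_c^\infty(\D)$ we have $w\le Sw+Kv$ everywhere in $\D$.
\end{prop}

\begin{proof}
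Fix $\zeta$, and let $k$ be the largest index such that
\[
e^{-\gamma(\zeta,t_k)}\le\delta_k.
\]
It exists by Lemma~\ref{green}(a): the index $0$ qualifies, and the left-hand
side is always at least $e^{-\gamma(\zeta,R)}>0$, while $\delta_k\to0$. Since
$k+1$ does not qualify, $\gamma(\zeta,t_k/2)<\log(1/\delta_{k+1})$. By
Lemma~\ref{green}(b), we may then apply Lemma~\ref{local} with $t=t_k$ and
$e^B=\delta_{k+1}^{-A}$. Dividing by $e^{\gamma(\zeta,t_k)}\ge1$, we obtain
\[
w(\zeta)\le\delta_k\,M_{t_k}w(\zeta)
+\delta_{k+1}^{-A}\int_0^{t_k}M_sv(\zeta)\,ds\le Sw(\zeta)+Kv(\zeta).\qedhere
\]
\end{proof}

\section{The $\dbar$-estimates}\label{estimates}
Let $d\nu=dm/\omega$, and write $\|\cdot\|_p$ for the norm of $L^p(\nu)$. The
estimates of Theorem~\ref{main} take the form
\begin{equation}\label{goal}
\|ue^{-\phi}\|_p\le C\,\|F\|_p,\qquad\text{where }F=\omega\,|f|\,e^{-\phi}.
\end{equation}

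\subsection{The adjoint of a circle mean}
The only property of the factor $1-|z|^2$ that matters at this point is that it
is superharmonic.

\begin{lema}\label{adjoint}
Put $M_t^*a=\omega^{-1}M_t(\omega a)$. For nonnegative Borel functions $a,b$ and
$1\le p\le\infty$,
\[
\int_\D a\,M_tb\,d\nu=\int_\D b\,M_t^*a\,d\nu,\qquad \|M_t^*a\|_p\le\|a\|_p.
\]
\end{lema}

\begin{proof}
Let $d\lambda=4\,dm/\omega^2$ be the hyperbolic area. For continuous $a,b$ with
compact support, hyperbolic polar coordinates give
\[
\iint_{d(z,\zeta)<t}a(\zeta)b(z)\,d\lambda(z)\,d\lambda(\zeta)=
2\pi\int_0^t\Bigl(\int_\D a\,M_sb\,d\lambda\Bigr)\sinh s\,ds.
\]
The left-hand side is symmetric in $a$ and $b$. Differentiating in $t$, we find
that $\int a\,M_tb\,d\lambda=\int b\,M_ta\,d\lambda$. This is an equality between
two Radon measures on $\D\times\D$, so it extends to nonnegative Borel $a,b$.
Replacing $a$ by $\omega a$ gives the stated identity.

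Since $\omega$ is superharmonic, so is $\omega\circ\tau_\zeta$, and hence
$M_t^*1=M_t\omega/\omega\le1$. This gives the bound for $p=\infty$. For
$p<\infty$ it gives $(M_t^*a)^p\le M_t^*(a^p)$, by H\"older's inequality, and
the identity with $b=1$ shows that $\int M_t^*(a^p)\,d\nu=\int a^p\,d\nu$.
\end{proof}

Let $S^*$ and $K^*$ be defined as $S$ and $K$, with $M^*$ in place of $M$. By
Lemma~\ref{adjoint} they are the adjoints of $S$ and $K$ with respect to $\nu$.
By \eqref{sums} and Minkowski's inequality, their norms on every $L^p(\nu)$ are
at most $\sigma$ and $\kappa$ respectively.

\subsection{Proof of Theorem~\ref{main}}
We may assume that $f$ is Borel. Define
\[
\Phi=\sum_{n\ge0}(S^*)^nF,\qquad N=K^*\Phi.
\]
Then $\Phi=F+S^*\Phi$ and, for all $p\in[1,\infty]$,
\begin{equation}\label{majorant}
\|\Phi\|_p\le\frac1{1-\sigma}\|F\|_p,\qquad
\|N\|_p\le\frac\kappa{1-\sigma}\|F\|_p.
\end{equation}
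By assumption these norms are finite for some $p$, and $e^\phi$ is locally
bounded. Thus $f$, $\Phi$ and $Ne^\phi$ are locally integrable.

Let $g\in C_c^\infty(\D)$. We multiply the inequality of Proposition~\ref{key} by
$\Phi$ and integrate:
\[
\int wF\,d\nu+\int w\,S^*\Phi\,d\nu=\int w\,\Phi\,d\nu\le
\int w\,S^*\Phi\,d\nu+\int v\,N\,d\nu.
\]
The term common to both sides is at most $\int w\Phi\,d\nu<\infty$, so it can be
cancelled. What remains is
\begin{equation}\label{apriori}
\int_\D|fg|\,dm\le\int_\D|\dbar g|\,Ne^\phi\,dm.
\end{equation}
Therefore $Ne^\phi\,\dbar g\mapsto-\int fg\,dm$ is a well defined linear
functional, of norm at most one, on a subspace of $L^1(\D,m)$. By the
Hahn--Banach theorem there is a measurable function $\beta$, with $|\beta|\le1$,
such that
\[
\int_\D\beta Ne^\phi\,\dbar g\,dm=-\int_\D fg\,dm
\qquad\text{for all }g\in C_c^\infty(\D).
\]
This says that $u=\beta Ne^\phi$ solves $\dbar u=f$. Since $|u|e^{-\phi}\le N$,
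the bound \eqref{majorant} gives \eqref{goal} for all $p\in[1,\infty]$ at once,
with $C=\kappa/(1-\sigma)$.

Finally, if $F$ is bounded then $f$ is locally bounded, so $u$ has a continuous
representative. For this representative the inequality
$|u|\le C\|F\|_\infty e^\phi$ holds at every point, because it holds almost
everywhere and $\phi$ is upper semicontinuous.\qed

\begin{remark}
Although the theorem does not require it, $u$ can be chosen to depend linearly on
$f$, as it does in \cite{OC}. The bounded function $e^h$ in \eqref{pompeiu} has
radial limits of modulus $e^\phi$ almost everywhere, so \eqref{pompeiu} also
holds for $\rho=\tanh(t/2)$. Use it at each $\zeta$, with the index $k(\zeta)$ of
Proposition~\ref{key}, without taking absolute values. The result is an identity
\[
ge^\phi=\widetilde S(ge^\phi)+\widetilde K(\omega e^\phi\,\dbar g),
\]
where $\widetilde S$ and $\widetilde K$ are obtained from $S$ and $K$ by
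multiplying their kernels by functions of modulus at most one that do not depend
on $g$. These functions are Borel, because $k(\zeta)$ is Borel and $h$ is given
by the Schwarz integral. The transposes $\widetilde S^*$ and $\widetilde K^*$
with respect to $\nu$ are dominated by $S^*$ and $K^*$. The computation that led
to \eqref{apriori} now consists of equalities, and it shows that
\[
u=-e^\phi\,\widetilde K^*\sum_{n\ge0}(\widetilde S^*)^n(\omega fe^{-\phi})
\]
is a solution. Again $|u|e^{-\phi}\le N$.
\end{remark}

\subsection{Proof of Theorem~\ref{plane}}\label{secplane}
In $\C$ take $\omega\equiv2$, so that $2|dz|/\omega$ is the Euclidean metric,
$\lambda=m$ and $\nu=m/2$. Let $\tau_\zeta(z)=\zeta-z$, and replace $\tanh(s/2)$
and $\sinh s$ by $s$ throughout. Then \eqref{jensen} is the ordinary Jensen
formula, the identity $dm/(|z|\omega)=\frac12\,ds\,d\theta$ still holds, and
$M_t^*=M_t$. With these substitutions the four lemmas, Proposition~\ref{key} and
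the proof of Theorem~\ref{main} apply word for word, and \eqref{goal} is the
assertion of Theorem~\ref{plane}.\qed

\end{document}
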